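# Pickands' constant equals $1/\Gamma(1/\alpha)$ only for $\alpha=1$ and $\alpha=2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has long been conjectured that Pickands' constant satisfies $\mathcal H_\alpha=1/\Gamma(1/\alpha)$, and Harper disproved this for small $\alpha$. We prove that $\mathcal H_\alpha>1/\Gamma(1/\alpha)$ for every $\alpha\in(0,1)\cup(1,2)$, so the formula holds only in the two classical cases. For $\alpha\in(1,2)$ we obtain explicit upper and lower bounds whose ratio never exceeds $1.065$. They follow from a representation of $\mathcal H_\alpha$ through a log-concave excursion law of fractional Brownian motion. For $\alpha\in(0,1)$ we obtain a closed-form lower bound from a coupling with Brownian motion.

## 1. Introduction

Pickands' constant is the multiplicative constant in the tail asymptotics of suprema of locally stationary Gaussian processes [17]. It therefore enters many exact asymptotics for ruin probabilities, Gaussian queues and scan statistics. Let $B_H$ be fractional Brownian motion (fBm), that is, the centred continuous Gaussian process with $B_H(0)=0$ and $\operatorname{Var}(B_H(t)-B_H(u))=|t-u|^{2H}$. For $\alpha\in(0,2]$,
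$$\mathcal H_\alpha:=\lim_{T\to\infty}\frac1T\,\mathbb E\exp\Big(\sup_{t\in[0,T]}\{\sqrt2\,B_{\alpha/2}(t)-t^\alpha\}\Big).$$
Only two values are known: $\mathcal H_1=1$ and $\mathcal H_2=1/\sqrt\pi$. Both agree with $1/\Gamma(1/\alpha)$, and the conjecture that this formula holds in general appears among the open problems of Dębicki and Mandjes [6].

Bounds on $\mathcal H_\alpha$ were derived in [5, 7, 13, 19]. The explicit lower bounds among them stay far from the conjectured value; Michna's bound [13], for instance, is $\alpha4^{-1-1/\alpha}/\Gamma(1/\alpha)$. Harper [10] proved that $\mathcal H_\alpha\ge1.1527^{1/\alpha}/\Gamma(1/\alpha)$ for all sufficiently small $\alpha$. Simulations by Dieker and Yakir [9] speak against the formula for larger $\alpha$ as well. On the other hand, the perturbative computation of Delorme, Rosso and Wiese [8] shows agreement to first order at $\alpha=1$, so a bound that decides the question near that point must be accurate to second order. Recently, Hashorva and Novikov [11] expressed $\mathcal H_\alpha$ through persistence probabilities; see also Mönch [15]. To our knowledge, the published results leave the conjecture undecided beyond Harper's range.

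Our first main result settles it for every $\alpha$.

**Theorem 1.** *For all $\alpha\in(0,1)\cup(1,2)$ we have $\mathcal H_\alpha>1/\Gamma(1/\alpha)$.*

The second result is quantitative. The explicit functions $\mathscr L_1,\mathscr U_1$ are defined in Proposition 2, and $\mathscr L_2$ in Proposition 3. Throughout, $\gamma$ is Euler's constant.

**Theorem 2.** *For $\alpha\in(1,2)$,*
$$\mathscr L_1(\alpha)\le\mathcal H_\alpha\le\mathscr U_1(\alpha)\le1.065\,\mathscr L_1(\alpha),$$
*and $\mathscr U_1/\mathscr L_1\to1$ at both ends of this interval. For $\alpha\in(0,1)$ we have $\mathcal H_\alpha\ge\mathscr L_2(\alpha)$, and $\mathscr L_2(\alpha)\ge1.96^{1/\alpha}/\Gamma(1/\alpha)$ for all sufficiently small $\alpha$.*

For example, $0.757<\mathcal H_{3/2}<0.782$, whereas $1/\Gamma(2/3)\approx0.738$.

Several ingredients come from earlier work. We use the tilt-and-shift identity of [9] and the fundamental martingale of Norros, Valkeila and Virtamo [16]. Smoothing the maximum of fBm by an exponential functional goes back to Molchan [14], and log-concavity of conditioned fBm is also exploited in [11, 15]. The idea of evaluating fBm at the maximizer of a coupled Brownian motion is due to Bisewski [1], who applied it to the expected supremum.

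Section 2 treats $\alpha\in(1,2)$ and Section 3 treats $\alpha\in(0,1)$. Theorems 1 and 2 are proved in Section 4, and Section 5 concludes. We write $\varphi$ for the standard normal density and $\mathscr N$ for a standard normal variable. Decimals in inequalities are rounded in the safe direction.

## 2. Superdiffusive regime

In this section $\alpha\in(1,2)$, $H=\alpha/2$ and $B=B_H$. Put
$$r:=\frac{1-H}{H}\in(0,1),\qquad s:=\frac1r,\qquad z:=\frac{1-r}2,\qquad w:=\frac zr,$$
$$\lambda:=\frac{2H\,\Gamma(3-2H)\Gamma(H+\frac12)}{\Gamma(\frac32-H)},\quad \omega^2:=\frac{\lambda}{4H(1-H)},\quad v_1:=\frac{\omega^2-1}4,\quad v_2:=\frac1\lambda-1.$$

### 2.1. Auxiliary results

**Lemma 1.** *There are $Z_1,Z_2$ in the Gaussian space of $(B(t))_{t\in[0,1]}$ such that $B(1),Z_1,Z_2$ are independent with variances $1,v_1,v_2$, and for $t\in[0,1]$*
$$\operatorname{Cov}\big(\tfrac12B(1)+Z_1,B(t)\big)=\tfrac12t^{2H},\qquad\operatorname{Cov}\big(B(1)+Z_2,B(t)\big)=t.$$
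*The time reversal $B(t)\mapsto B(1-t)-B(1)$ maps $(Z_1,Z_2)$ to $(Z_1,-Z_2)$.*

*Proof.* By [16], the process
$$M_t:=\frac{1}{2H\,\Gamma(\frac32-H)\Gamma(H+\frac12)}\int_0^t\big(u(t-u)\big)^{1/2-H}\,dB(u)$$
is a Gaussian martingale with variance $t^{2-2H}/\lambda$, and $\operatorname{Cov}(M_t,B(u))=u$ for $u\le t$.

Let $N:=\int_0^1t^{2H-1}dM_t$. Increments of $M$ after time $u$ are uncorrelated with $B(u)$, so self-similarity gives $\operatorname{Cov}(N,B(u))=Cu^{2H}$ for a constant $C$. Integrating against the kernel of $M_1$ gives $\operatorname{Cov}(N,M_1)=C$. The martingale property gives $\operatorname{Cov}(N,M_1)=(2-2H)/\lambda$ and $\operatorname{Var}N=(2-2H)/(2H\lambda)$.

Hence $Z_1:=N/(2C)-B(1)/2$ and $Z_2:=M_1-B(1)$ have the stated covariances. Finally, $\operatorname{Cov}(Z_1,B(t))$ is symmetric and $\operatorname{Cov}(Z_2,B(t))$ is antisymmetric about $t=\frac12$, which proves the last claim. ∎

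Our bounds involve the constants
$$\kappa:=\frac{\Gamma(s/2)}{\sqrt2\,\Gamma((s-1)/2)},\qquad\Delta:=\frac{\sqrt{v_1}\,(1-\lambda)(s-1)}{(2\lambda-1)^{(s+1)/2}},\qquad\kappa_-:=\sqrt\lambda\,\kappa-\Delta,\qquad\kappa_+:=\kappa+\Delta.$$
To estimate them, let $\varepsilon:=\alpha-1=(1-r)/(1+r)$ and
$$\Lambda:=\varepsilon^2(1+\varepsilon)(0.178-0.063\varepsilon),\qquad Q:=e^{1.05(1+r)\Lambda},\qquad d:=\tfrac12\Lambda Q.$$
These three quantities decrease in $r$, with $Q\le1.274$ and $d\le0.147$.

**Lemma 2.** *We have $-\log\lambda\le r\Lambda\le\min\{0.192z^2,\,0.0204\}$. Moreover $\omega^2-1\le z^2/r$, $\kappa\ge w\sqrt r$ and $(1-d)\kappa\le\kappa_-\le\kappa_+\le(1+d)\kappa$.*

*Proof.* Let $u:=\varepsilon(1-\varepsilon)/2$ and $a_n:=1/(n(n+1-\varepsilon/2))$. Euler's product for $\Gamma$ gives
$$\ell:=-\log\lambda=\sum_{n\ge1}\log(1+ua_n)-\log(1+u).$$
The function $(y-\log(1+y))/y^2$ is decreasing and at most $\frac12$. Therefore
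$$\ell\le u\Big(\sum a_n-1\Big)+\frac{u^2}2\Big(1-\sum\frac1{n^2(n+1)^2}\Big)\le u\Big(\sum a_n-1\Big)+0.3551u^2.$$
The power series of $\sum a_n$ in $\varepsilon$ has positive coefficients, begins with $1+(1-\frac{\pi^2}{12})\varepsilon$, and equals $4-4\log2$ at $\varepsilon=1$. Thus $\sum a_n-1\le0.1776\varepsilon+0.05\varepsilon^2$, and
$$\ell\le\varepsilon^2(1-\varepsilon)(0.178-0.063\varepsilon)=r\Lambda.$$
This polynomial is at most $0.0204$ on $[0,1]$. Since $z=\varepsilon/(1+\varepsilon)$, we also have $r\Lambda/z^2\le0.178+0.115\varepsilon-0.241\varepsilon^2\le0.192$.

Lemma 1 implies $\lambda\le1$, so $\omega^2-1\le\varepsilon^2/(1-\varepsilon^2)=z^2/r$. Log-convexity of $\Gamma$ gives
$$\kappa=\frac{w\,\Gamma(w+\frac12)}{\sqrt2\,\Gamma(w+1)}\ge\frac w{\sqrt{2w+1}}=w\sqrt r.$$
Also $(2\lambda-1)^{-(s+1)/2}\le\exp((s+1)\ell/(1-2\ell))\le Q$. Together these give $\Delta\le z\Lambda Q\kappa$. The bounds on $\kappa_\pm$ follow from $\sqrt\lambda\ge1-r\Lambda/2$ and $r/2+z=\frac12$. ∎

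### 2.2. An excursion formula

For $\beta,\mu\in\mathbb R$ let $X(t):=B(t)-\frac12\beta t^{2H}-\mu t$ and
$$G_T(\beta,\mu):=\frac1\beta\Big(\mathbb E\exp\big(\beta\max_{[0,T]}X\big)-1\Big),$$
extended by continuity to $\beta=0$. Then $\mathcal H_\alpha=\sqrt2\lim_{T\to\infty}G_T(\sqrt2,0)/T$. Self-similarity gives
$$G_T(\beta,\mu)=T^HG_1(b,\xi),\qquad b:=\beta T^H,\quad\xi:=\mu T^{1-H}.\tag{1}$$
By Lemma 1 and the Cameron–Martin theorem, adding the drift $-\frac12bt^{2H}-\xi t$ on $[0,1]$ amounts to weighting with
$$D_{b,\xi}:=\exp\Big(-(\tfrac b2+\xi)B(1)-bZ_1-\xi Z_2-\tfrac12(\tfrac b2+\xi)^2-\tfrac12v_1b^2-\tfrac12v_2\xi^2\Big).$$
In particular, $G_1$ is smooth. Let $p:=H\sqrt{2\pi}\,G_1(0,0)>0$.

**Proposition 1.** *There is a random vector $(Y_1,Y_2)$ with a finite Laplace transform on $\mathbb R^2$ such that, with*
$$P(b,\xi):=e^{-v_1b^2/2-v_2\xi^2/2}\,\mathbb E\,e^{-bY_1-\xi Y_2},$$
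*we have for all $T>0$ and $\beta,\mu\in\mathbb R$*
$$(\partial_T^2+\beta\mu\,\partial_T)\,G_T(\beta,\mu)=-(1-H)\,p\,T^{H-2}\,\varphi(\tfrac b2+\xi)\,P(b,\xi).\tag{2}$$
*The function $P$ is log-concave, and $(Y_1,-Y_2)$ has the same law as $(Y_1,Y_2)$. For smooth $f$ such that $f$ and $\nabla f$ grow at most exponentially,*
$$\operatorname{Var}f(Y_1,Y_2)\le v_1\,\mathbb E(\partial_1f)^2+v_2\,\mathbb E(\partial_2f)^2.\tag{3}$$

*Proof.* By (1) it suffices to treat $T=1$. Write $\|B\|:=\max_{[0,1]}|B|$. All differentiations under the expectation below are justified by Fernique's theorem.

*Step 1: smoothing.* For $\theta\in(0,1]$ let $S(u,T):=\int_u^Te^{X(t)/\theta}dt$ and $G^\theta_T:=(\mathbb E\,S(0,T)^{\beta\theta}-1)/\beta$. Under the tilt $\exp(\beta B(u)-\frac12\beta^2u^{2H})$, the process $X(u+\cdot)-X(u)$ has the original law of $X$. Hence
$$\mathbb E\,S(u,T)^{\beta\theta}=e^{-\beta\mu u}\,\mathbb E\,S(0,T-u)^{\beta\theta}.$$
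Apply $\partial_u\partial_T$ at $u=0$, $T=1$, and remove the drift by Cameron–Martin. This gives
$$(\partial_T^2+\beta\mu\,\partial_T)G^\theta_T\Big|_{T=1}=-(1-\beta\theta)\int D_{\beta,\mu}\,e^{\beta V_\theta}\,d\nu_\theta,\tag{4}$$
where
$$V_\theta:=\theta\log\int_0^1e^{B(t)/\theta}dt,\qquad g_t:=e^{(B(t)-V_\theta)/\theta},\qquad d\nu_\theta:=\theta\,g_0\,g_1\,d\mathbb P.$$

*Step 2: the left side of (4).* By self-similarity and Cameron–Martin,
$$G_T^\theta(\beta,\mu)=\frac{T^{\beta\theta}-1}\beta+T^{\beta\theta+H}G_1^{\theta T^{-H}}(b,\xi),\qquad G^\theta_1(b,\xi)=\mathbb E\Big[D_{b,\xi}\frac{e^{bV_\theta}-1}b\Big].$$
The function $\theta\mapsto V_\theta$ is convex and decreasing, $|V_\theta|\le\|B\|$, and $V_\theta\to V_0:=\max_{[0,1]}B$ as $\theta\downarrow0$. Consequently
$$0\le-\theta V_\theta'\le V_0-V_\theta,\qquad\int_0^1\theta^2V_\theta''\,\frac{d\theta}\theta\le2\|B\|.$$
Let $W_n:=e^{n\|B\|}\sup_{|b|,|\xi|\le n}D_{b,\xi}$. Since $\int_0^1d\theta/\theta=\infty$, we can choose $\theta_n\le1/n$ with $\mathbb E[W_n\theta_n^2V''_{\theta_n}]\le1/n$.

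Expand the left side of (4) by the chain rule. Along $(\theta_n)$, every term that contains a $\theta$-derivative tends to zero. The other terms converge by dominated convergence. So, for all $\beta,\mu$, the left side of (4) tends to $(\partial_T^2+\beta\mu\partial_T)G_T|_{T=1}$.

*Step 3: the right side of (4).* Restricting the integral in $V_\theta$ to $[0,\theta^{1/H}]$ shows that $\mathbb E\,g_0^j\le C_j\theta^{-j/H}$ for every $j\ge 1$. By time reversal the same bound holds for $g_1$.

Fix $\delta>0$. On $\{|V_\theta|>\delta\}$ we have $g_0\le e^{-\delta/\theta}(1+g_0^2)$, and on $\{|V_\theta-B(1)|>\delta\}$ the same holds for $g_1$. By Hölder's inequality, these two events contribute $o(1)$ to the $\nu_\theta$-integral of any fixed variable with finite moments of all orders. Off these events, $|V_\theta|\le\delta$ and $|B(1)|\le2\delta$.

Letting $n\to\infty$ and then $\delta\downarrow0$, we conclude that $\int e^{-bZ_1-\xi Z_2}d\nu_{\theta_n}$ converges for all $(b,\xi)$. By (1), the total mass tends to $H(1-H)G_1(0,0)=(1-H)p\,\varphi(0)$. The normalized laws of $(Z_1,Z_2)$ under $\nu_{\theta_n}$ therefore converge, with all exponential moments, to the law of a vector $(Y_1,Y_2)$. This proves (2).

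*Step 4: log-concavity.* The functional $g_0g_1$ is log-concave in the path $B$ and invariant under time reversal. The invariance and Lemma 1 give the symmetry of $(Y_1,Y_2)$.

Prékopa's theorem [18] states that marginals of log-concave functions are log-concave. Applying it to Riemann sums and passing to the limit shows that $\mathbb E[g_0g_1\mid(Z_1,Z_2)=\cdot\,]$ is log-concave. So under $\nu_\theta$ the density of $(Z_1,Z_2)$ is a log-concave multiple of the $N(0,\operatorname{diag}(v_1,v_2))$ density. For such laws, (3) is the Brascamp–Lieb inequality [3]. The corresponding function $P$ is a Gaussian convolution of a log-concave function, hence log-concave. Both properties pass to the limit. ∎

Write $\kappa_0:=\mathbb EY_1$. Log-concavity, symmetry and Jensen's inequality give
$$e^{-\kappa_0b-v_1b^2/2}\le P(b,0)\le e^{-\kappa_0b},\qquad e^{-v_2\xi^2/2}\le P(0,\xi)\le1.\tag{5}$$
Moreover, $P(0,\xi)$ decreases in $\xi\ge0$.

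### 2.3. Closed-form bounds

The unknown numbers $p$ and $\kappa_0$ are almost determined by integrating (2) in the presence of a linear drift.

**Lemma 3.** *We have $\sqrt\lambda\le p\le1$ and $\kappa_-\le\kappa_0\le\kappa_+$.*

*Proof.* For $\mu>0$, the function $G_T(0,\mu)$ is bounded and increasing in $T$, and it is concave by (2). Its derivative thus vanishes at infinity, and (2) yields
$$\partial_TG_T(0,\mu)=p\mu\int_{\mu T^{1-H}}^\infty\varphi(u)P(0,u)\,\frac{du}{u^2}.\tag{6}$$
Time reversal gives $G_1(0,\mu)=G_1(0,-\mu)-\mu$. By (1), the left side of (6) at $T=1$ therefore has slope $-\frac12$ at $\mu=0$. Comparing slopes,
$$p\int_0^\infty\big(\varphi(0)-\varphi(u)P(0,u)\big)\frac{du}{u^2}=\frac12.$$
By (5), $\varphi(u/\sqrt\lambda)\le\varphi(u)P(0,u)\le\varphi(u)$. Since $\int_0^\infty(\varphi(0)-\varphi(cu))u^{-2}du=c/2$, the bounds on $p$ follow.

Next let $K(T):=\partial_\beta\big(e^{\beta T}\partial_TG_T(\beta,1)\big)|_{\beta=0}$. With $\xi=T^{1-H}$, formula (2) gives
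$$K'(T)=-(1-H)\,p\,T^{2H-2}\,\varphi(\xi/\sqrt\lambda)\,\mathbb E\big[(\tfrac12\xi-Y_1)\cosh(\xi Y_2)\big].$$
This is integrable at infinity by (5), Cauchy–Schwarz and $v_2<1$. By (1), $K(T)=O(T^{2H-1})$ as $T\downarrow0$, so $K(0+)=0$.

We claim that also $K(\infty)=0$. Indeed,
$$K(T)=T\partial_TG_T(0,1)+\partial_T\partial_\beta G_T(0,1),$$
and the first term tends to zero by (6). Let $L:=\sup\{t:B(t)\ge t\}$. A maximizer of $B(t)-t$ on $[0,T]$ is at most $L$, so
$$2\,|\partial_\beta G_T(0,1)|\le\mathbb E\Big[\sup_{t\ge0}(B(t)-t)^2\,\mathbf 1_{\{B(t)\ge t\}}\Big]+\mathbb E\,L^{2H}.$$
The right side is finite by the Borell–TIS inequality and does not depend on $T$. The limit of $\partial_T\partial_\beta G_T(0,1)$, which exists, must therefore be zero.

Thus $\int_0^\infty K'=0$. Let $\chi$ be independent of $(Y_1,Y_2)$, with density proportional to $x^{s-2}e^{-x^2/2}$ on $(0,\infty)$, so that $\mathbb E\chi=2\kappa$. Put $\xi:=\sqrt\lambda\,\chi$ and $C:=\cosh(\xi Y_2)$. After a change of variable, $\int_0^\infty K'=0$ reads $\mathbb E[Y_1C]=\frac12\mathbb E[\xi C]$. Equivalently,
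$$\kappa_0=\frac{\mathbb E[\xi C]}{2\,\mathbb EC}-\frac{\mathbb E\operatorname{Cov}(Y_1,C\mid\xi)}{\mathbb EC}.$$
The first term is half the mean of the density proportional to $x^{s-2}\varphi(x)P(0,x)$. As $P(0,x)$ decreases and $P(0,x)e^{v_2x^2/2}$ increases, this term lies in $[\sqrt\lambda\,\kappa,\kappa]$.

For the second term, (3) and (5) give, for fixed $\xi$,
$$\operatorname{Cov}(Y_1,C)^2\le v_1v_2\xi^2\,\mathbb E\sinh^2(\xi Y_2)\le v_1v_2\xi^2\,\frac{e^{2v_2\xi^2}-1}2\le v_1\big(v_2\xi^2e^{v_2\xi^2}\big)^2.$$
Since $v_2\xi^2=(1-\lambda)\chi^2$ and $\mathbb EC\ge1$, the second term is at most $\sqrt{v_1}\,\mathbb E[(1-\lambda)\chi^2e^{(1-\lambda)\chi^2}]=\Delta$ in absolute value. ∎

For $k\ge0$ and $c>0$ define
$$I(k,c):=r\int_0^\infty u^{-r-1}\big(1-e^{-ku-c^2u^2/8}\big)\,du,\qquad I(k):=I(k,1).$$

**Proposition 2.** *For $\alpha\in(1,2)$ we have $\mathscr L_1(\alpha)\le\mathcal H_\alpha\le\mathscr U_1(\alpha)$, where*
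$$\mathscr L_1(\alpha):=\frac{2^{r/2}}{\sqrt\pi}\,\sqrt\lambda\;I(\kappa_-),\qquad\mathscr U_1(\alpha):=\frac{2^{r/2}}{\sqrt\pi}\,I(\kappa_+,\omega).$$

*Proof.* Take $\beta=\sqrt2$ and $\mu=0$. By (1), as $T\downarrow0$,
$$\partial_TG_T=p\,\varphi(0)T^{H-1}+O(T^{2H-1})=(1-H)\,p\,\varphi(0)\int_T^\infty t^{H-2}dt+o(1).$$
Integrate (2) over $[T,\infty)$, let $T\downarrow0$ and substitute $u=\sqrt2\,t^H$. This gives
$$\mathcal H_\alpha=\sqrt2\lim_{T\to\infty}\partial_TG_T=\frac{2^{r/2}}{\sqrt\pi}\,p\,r\int_0^\infty u^{-r-1}\big(1-e^{-u^2/8}P(u,0)\big)\,du.\tag{7}$$
Now apply (5) and Lemma 3. ∎

### 2.4. Elementary estimates for the integral

Let $m_j:=\int_0^\infty u^{j-r}e^{-u^2/8}du$ and $q:=(1-r)/(2-r)$. Integration by parts gives $I(0)=m_1/4$, $m_2=8zm_0$ and $m_3=4(2-r)m_1$. For $x\ge0$ put
$$F(x):=\int_0^x\frac{(2y+q)\,dy}{2(1+y)(y+q)}=\frac{3-r}2\log(1+x)-\frac{1-r}2\log\Big(1+\frac xq\Big).$$
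The integral form shows that $F$ increases in $x$ and decreases in $q$.

**Lemma 4.** *For $k>0$,*
$$I(k)\ge\frac{m_1}4+rm_0k-\frac{rk^2}2\Big(m_1-\frac{km_2}{3+km_3/m_2}\Big),\tag{8}$$
$$I(k)\ge\Gamma(1-r)\,k^r\,e^{rF(x_k)},\qquad x_k:=\frac q2\Big(\sqrt{1+(2-r)/k^2}-1\Big).\tag{9}$$

*Proof.* For $y\ge0$ we have $e^{-y}-1+y\le\frac12y^2\big(1-\frac y{3+y}\big)$. This is equivalent to $(y^2-4y+6)e^y\ge6+2y$, which follows by differentiating twice. Insert it with $y=ku$. Cauchy–Schwarz gives
$$\int_0^\infty\frac{u^{2-r}e^{-u^2/8}}{3+ku}\,du\ge\frac{m_2^2}{3m_2+km_3},$$
and (8) follows.

For (9), let $J_i:=\int_0^\infty u^{i-r}e^{-ku-u^2/8}du$. Then
$$I'=rJ_0,\qquad I=kJ_0+\tfrac14J_1,\qquad(i+1-r)J_i=kJ_{i+1}+\tfrac14J_{i+2}.\tag{10}$$
The ratios $n_i:=J_{i+1}/J_i$ increase in $i$. Hence $2-r\ge n_1(k+n_1/4)$, which gives $n_0=(1-r)/(k+n_1/4)\ge4kx_k$. Thus $I'/I\le r/(k(1+x_k))$. Since $I(k)\sim\Gamma(1-r)k^r$ as $k\to\infty$,
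$$\log\frac{I(k)}{\Gamma(1-r)k^r}\ge r\int_k^\infty\frac{x_j}{1+x_j}\,\frac{dj}j=rF(x_k).$$
The last step substitutes $y=x_j$ and uses $x_j(x_j+q)=q^2(2-r)/(4j^2)$. ∎

## 3. Subdiffusive regime

Now let $\alpha\in(0,1)$, and define
$$c_a:=\Gamma(1+a)\sin\frac{\pi a}2,\qquad\rho:=\frac{1+\alpha}2,\qquad k:=\frac{\sqrt{c_\alpha}}{c_\rho},\qquad f(t):=kt^\rho.$$
Let $W$ be a standard Brownian motion in $\mathbb R^3$, $Y:=\sqrt2\,|W|$, and
$$R_T:=\mathbb E\Big[\frac1{Y(T)}\exp\Big(\frac12\int_0^Tf'\,dY-\frac14\int_0^Tf'^2\,dt\Big)\Big].$$

**Lemma 5.** *We have $\mathcal H_\alpha\ge\liminf_{T\to\infty}R_T^2$.*

*Proof.* With independent Brownian motions $W_1,W_2$, put
$$X_a(t):=\sqrt{2c_a/\pi}\int_0^\infty\frac{(1-\cos xt)\,dW_1(x)+\sin xt\,dW_2(x)}{x^{(1+a)/2}}.$$
Since $\int_0^\infty(1-\cos x)x^{-1-a}dx=\pi/(2c_a)$, the process $X_a$ has the law of $\sqrt2B_{a/2}$, and
$$\operatorname{Cov}(X_\alpha(t),X_1(u))=f(t)+f(u)-f(|t-u|).$$

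Let $t_j:=jT/n$, and let $\tau$ maximize $X_1-f$ over this grid. Under the tilt $e^{X_\alpha(t_j)-t_j^\alpha}$, the process $X_1-f$ seen from $t_j$ is a two-sided Brownian motion with variance parameter $2$ and drift $-f(|\cdot|)$. With $q_j:=\mathbb P(X_1(t_i)<f(t_i),\,1\le i\le j)$ we obtain
$$\mathbb E\sup_{[0,T]}e^{X_\alpha(t)-t^\alpha}\ge\sum_{j=0}^n\mathbb E\big[e^{X_\alpha(t_j)-t_j^\alpha};\,\tau=t_j\big]=\sum_{j=0}^nq_jq_{n-j}\ge nq_n^2.$$

Let $y_n$ be the linear interpolation of $X_1$ on the grid. Symmetry, a Gaussian change of measure and Cauchy–Schwarz give $q_n\ge\mathbb E[e^{\Phi(y_n)};\,y_n>0\text{ on }(0,T]]$, where
$$\Phi(y):=\tfrac12f'(T)y(T)+\tfrac12\int_0^Ty\,|f''|\,dt-\tfrac14\int_0^Tf'^2\,dt.$$
This functional is lower semicontinuous on nonnegative paths, and $e^{\Phi(Y)}$ is the exponential in the definition of $R_T$.

The event that $y_n>0$ on $(0,T]$ has probability $\binom{2n}n4^{-n}\sim(\pi n)^{-1/2}$. Conditioned on it, $y_n$ converges in law to $\sqrt2$ times the Brownian meander of length $T$ [2]. By Imhof's relation [12], this limit has density $\sqrt{\pi T}/Y(T)$ with respect to the law of $Y$. Hence $\liminf_nnq_n^2\ge TR_T^2$. ∎

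**Proposition 3.** *For $\alpha\in(0,1)$ we have $\mathcal H_\alpha\ge\mathscr L_2(\alpha)$, where*
$$\mathscr L_2(\alpha):=\Big(\frac{c_\alpha}{c_\rho^2}\Big)^{1/\alpha}\exp\Big(\frac{\gamma(1-\alpha^2)}{2\alpha}\Big).$$

*Proof.* Let $\Theta$ be uniform on the unit sphere and independent of $W$, and put $\Xi(t):=\sqrt2W(t)+f(t)\Theta$. With $\mathcal G(y):=\coth y-1/y$,
$$\mathbb E[\Theta\mid\Xi(t)=x]=\mathcal G\Big(\frac{f(t)|x|}{2t}\Big)\frac x{|x|}.$$
By the mimicking theorem [4], an Itô process with integrable drift $b_t$ and constant diffusion coefficient has the same one-dimensional marginals as some weak solution of the equation whose drift is $\mathbb E[b_t\mid\Xi(t)=x]$. Let $\mathbb Q$ be the law of such a solution for $\Xi$ on $[0,T]$, and let $Y$ now denote its norm.

Write $\mathcal G_t:=\mathcal G(f(t)Y(t)/(2t))$. Under $\mathbb Q$, the process $Y$ has drift $2/Y+f'\mathcal G_t$. Since $|\mathcal G|\le1$ and $f'\in L^2[0,T]$, Girsanov's theorem shows that the entropy of $\mathbb Q$ relative to the law of $\sqrt2W$ is $\frac14\mathbb E_{\mathbb Q}\int_0^Tf'^2\mathcal G_t^2dt$. Jensen's inequality gives
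$$\log R_T\ge\mathbb E_{\mathbb Q}\Big[-\log Y(T)+\int_0^T\frac{f'}Y\,dt-\frac14\int_0^Tf'^2(1-\mathcal G_t)^2dt\Big].\tag{11}$$

Only marginals appear in (11). Put $a(t):=f(t)/\sqrt t=kt^{\alpha/2}$. Then $Y(t)$ has the law of $\sqrt t\,U_{a(t)}$, where $U_a:=|\sqrt2W(1)+ae_1|$. Newton's theorem gives $\mathbb E\,U_a^{-1}=\mathbb P(\sqrt2|\mathscr N|<a)/a$, and $\mathbb E\log(\sqrt2|\mathscr N|)=-\gamma/2$. As $T\to\infty$, the three terms in (11) are therefore, up to $o(1)$,
$$-\log f(T),\qquad\frac{2\rho}\alpha\Big(\log a(T)+\frac\gamma2\Big),\qquad-\frac{2\rho^2}\alpha K.$$
Here $K:=\frac14\int_0^\infty a\,\mathbb E\big(1-\mathcal G(aU_a/2)\big)^2da$ does not depend on $\alpha$. So the right side of (11) tends to
$$\frac{\log k+\rho\gamma-2\rho^2K}\alpha.\tag{12}$$

To bound $K$, run the same computation with $\alpha=1$ and $f(t)=t$. Then $\mathbb Q$ can be taken to be the law of $\Xi$ itself, whose density is $e^{-T/4}\sinh(Y(T)/2)/(Y(T)/2)$. The right side of (11) then equals $-\mathbb E_{\mathbb Q}\log(1-e^{-Y(T)})\ge0$. By (12), $2K\le\gamma$.

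Inserting this in (12) and applying Lemma 5 completes the proof. ∎

## 4. Proofs of Theorems 1–2

*Proof of Theorem 1.* We distinguish three ranges. As usual, $\psi=\Gamma'/\Gamma$.

**Case 1: $\alpha\in(0,1)$.** Let $S:=\sin(\pi\alpha/2)$ and $x:=1/\alpha$. The function $\Psi(\alpha):=\alpha\log(\mathscr L_2(\alpha)\Gamma(1/\alpha))$ equals
$$\log\frac{\Gamma(1+\alpha)}{\Gamma((3+\alpha)/2)^2}+\log\frac{2S}{1+S}+\frac{\gamma(1-\alpha^2)}2+\alpha\log\Gamma(x).$$
We have $\Psi(1)=\Psi'(1)=0$ and
$$\Psi''=\psi'(1+\alpha)-\tfrac12\psi'\big(\tfrac{3+\alpha}2\big)-\frac{\pi^2}{4S^2}+\frac{\pi^2}{4(1+S)}-\gamma+x^3\psi'(x).$$
The first two terms together are at least $\psi'(2)/2$. Since $\sin^{-2}y-y^{-2}$ increases on $(0,\pi/2]$, we have $\pi^2/(4S^2)\le x^2+\pi^2/4-1$. The enveloping expansion of $\psi'$ gives $x^3\psi'(x)\ge x^2+\frac12+\frac16-\frac1{30}$. Thus
$$\Psi''\ge0.322-1.468+1.233-0.578+0.633>0,$$
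and $\Psi>0$ on $(0,1)$.

In the other two cases we use the notation of Section 2. With $e_r:=\mathbb E|\mathscr N|^r=2^{r/2}\Gamma(1/\alpha)/\sqrt\pi$, it suffices by Proposition 2 to prove
$$\sqrt\lambda\;e_r\,I(\kappa_-)>1.\tag{13}$$

**Case 2: $\alpha\in(1,\frac43]$, that is, $z\in(0,\frac14]$.** Put $\sigma:=\pi z/\sin\pi z$ and
$$t(k):=2e_rrm_0k=\frac{4^z\sqrt{2\pi}\,rk}{\sin\pi z},$$
$$t_0:=2e_rI(0)=\frac{\Gamma(1-z)\Gamma(1+2z)}{\Gamma(1+z)}=\prod_{n\ge1}\Big(1+\frac{2z^2}{n^2+nz-2z^2}\Big).$$

*Bounds on $t_0$.* Comparing factors gives $t_0\le\sigma^2$, and convexity gives $\sigma^2\le1+0.95z$. In the other direction, we have $1/(1+z-2z^2)\ge\max\{\frac89,\,1-z+2.22z^2\}$ and $\sum_{n\ge2}1/(n^2+nz)\ge0.6449-0.2021z$. Therefore
$$t_0\ge1+z^2(3.289-2.405z+6.5z^2).\tag{14}$$

*A bound on $t(\kappa_-)$.* By the duplication formula,
$$t(\kappa)=\sigma\,4^{-2z^2/r}\,\frac{\Gamma(1+2w)}{\Gamma(1+w)^2}=\sigma\,4^{-2z^2/r}\prod_{n\ge1}\Big(1-\frac{w^2}{(n+w)^2}\Big)^{-1}.$$
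Take logarithms. Keep two Taylor terms of $\log\sigma$, two of the factor $n=1$, and one of each remaining factor. The standard inequality $\psi'^2+\psi''>0$ gives $\psi'(2+w)\ge1/(1.5506+w)$. We obtain $\log t(\kappa)\ge z^2h(z)$, where
$$h(z):=1.6449+0.54z^2+\frac1{(1-z)^2}+\frac{z^2}{2(1-z)^4}-\frac{0.7726}{1-2z}-\frac{2.1012}{1.5506-2.1012z}.$$
All Taylor coefficients of $h$ of order at least two are negative, so $h$ is concave. Since $h(0)>0.517$ and $h(\frac14)>-0.04$, we have $h(z)\ge0.517-2.23z$.

In the present range, Lemma 2 gives $d\le0.0996z^2/r\le0.0996z^2(1+4z)$. Hence
$$t(\kappa_-)\ge(1-d)\,t(\kappa)\ge t:=1+z^2(0.416-2.63z),\qquad0.98\le t\le1.0016.$$

*Conclusion.* Choose $k\le\kappa_-$ with $t(k)=t$, and set $D:=2rk^2t_0$. Since $16^{-z}\le r$ on $[0,\frac14]$,
$$D=\pi z^2t^2\cdot\frac{t_0}{\sigma^2}\cdot\frac{16^{-z}}r\le\pi z^2t^2.$$
Multiplied by $2e_r$, inequality (8) reads
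$$2e_rI(k)\ge t_0+t-D\Big(1-\frac{2zt/3}{rt_0\big(1+(1+2z)D/(3zt)\big)}\Big).$$
The denominator is at most $t_0(1-2z)(1+1.05z(1+2z))\le(1+0.95z)(1-0.95z)\le1$. So the subtracted term is at most
$$\pi z^2t^2\big(1-\tfrac23zt\big)\le z^2(3.152-2.094z).$$
Together with (14), this gives
$$2e_rI(\kappa_-)\ge2+z^2(0.553-2.941z+6.5z^2)\ge2+0.22z^2.$$
By Lemma 2, $\sqrt\lambda\ge1-0.096z^2$. Since $(1-0.096z^2)(1+0.11z^2)>1$, (13) holds.

**Case 3: $\alpha\in[\frac43,2)$, that is, $r\in(0,\frac12]$.** Watson [20] proved that $\Gamma(w+1)^2/\Gamma(w+\frac12)^2-w$ is decreasing in $w$. Here $w\ge\frac12$, so it is at most $\frac\pi4-\frac12$, and
$$\kappa\ge\kappa_*:=\frac{1-r}{2\sqrt{r(1-0.429r)}}.$$
In the Taylor series of $\log(e_r\Gamma(1-r))$, the linear coefficient is $(\gamma-\log2)/2$. The coefficient of $r^j$ for $j\ge2$ is $\big(1+(-1)^j(1-2^{-j})\big)\zeta(j)/j$, which is positive. Apply (9) with $k=(1-d)\kappa_*\le\kappa_-$, together with Lemma 2. This gives
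$$\frac1r\log\big(\sqrt\lambda\,e_rI(\kappa_-)\big)\ge\mathsf A(r)-\mathsf B(r)+\mathsf C(r),$$
where
$$\begin{aligned}
\mathsf A(r)&:=\log\kappa_*-0.058+1.439r+0.05r^2+0.524r^3+0.336r^5,\\
\mathsf B(r)&:=\tfrac12\Lambda-\log(1-d),\\
\mathsf C(r)&:=F\Big(\tfrac12\sqrt{q^2+\tfrac{4r(1-0.429r)}{2-r}}-\tfrac12q\Big).
\end{aligned}$$
The function $\mathsf B$ decreases. The function $\mathsf C$ increases, because $q$ decreases and the argument of $F$ increases. The function $\mathsf A$ decreases: we have $\frac1{1-r}+\frac1{2r}>2.91$, while the positive terms of $\mathsf A'$ add up to less than $2.27$.

It is thus enough to check that $\mathsf A(r_2)-\mathsf B(r_1)+\mathsf C(r_1)>0$ on intervals $[r_1,r_2]$ that cover $(0,\frac12]$. Evaluating these elementary functions gives the following table.

| $[r_1,r_2]$ | $\mathsf A(r_2)\ge$ | $\mathsf B(r_1)\le$ | $\mathsf C(r_1)\ge$ | total $\ge$ |
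|---|---|---|---|---|
| $[0,0.15]$ | $0.2868$ | $0.2735$ | $0$ | $0.0133$ |
| $[0.15,0.22]$ | $0.1316$ | $0.1380$ | $0.0675$ | $0.0611$ |
| $[0.22,0.30]$ | $0.0141$ | $0.0996$ | $0.0961$ | $0.0106$ |
| $[0.30,0.36]$ | $-0.0519$ | $0.0680$ | $0.1279$ | $0.0080$ |
| $[0.36,0.41]$ | $-0.0980$ | $0.0505$ | $0.1514$ | $0.0029$ |
| $[0.41,0.45]$ | $-0.1310$ | $0.0391$ | $0.1712$ | $0.0011$ |
| $[0.45,0.48]$ | $-0.1542$ | $0.0316$ | $0.1871$ | $0.0013$ |
| $[0.48,0.50]$ | $-0.1692$ | $0.0268$ | $0.1993$ | $0.0033$ |

This proves (13), and with it Theorem 1. ∎

*Proof of Theorem 2.* The bounds on $\mathcal H_\alpha$ are Propositions 2 and 3. To compare $\mathscr U_1$ with $\mathscr L_1$, note that $I(\cdot,\cdot)$ increases in both arguments and is homogeneous of degree $r$. Hence
$$I(\kappa_+,\omega)\le\Big(\frac{1+d}{1-d}\Big)^rI(\kappa_-,\omega).$$
With $k=\kappa_-$ in the definition of $J_1$,
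$$I(\kappa_-,\omega)\le I(\kappa_-)+\tfrac18r(\omega^2-1)J_1.$$
By (10), $J_1/I\le4(1-r)/(1-r+4\kappa_-^2)$. By Lemma 2, $4\kappa_-^2\ge0.72(1-r)^2/r$, so $J_1/I\le4r/0.72$. Therefore
$$\frac{\mathscr U_1}{\mathscr L_1}\le\exp\Big(\frac{r\Lambda}2+\frac{r\Lambda Q}{1-d^2}\Big)\Big(1+\frac{rz^2}{1.44}\Big).$$
Since $r\Lambda\le0.0204$ and $rz^2\le\frac1{27}$, this is less than $1.065$. It tends to $1$ as $r\to0$ and as $r\to1$.

Finally, as $\alpha\downarrow0$ we have $\mathscr L_2(\alpha)^\alpha\sim4e^{\gamma/2}\alpha$ and $\Gamma(1/\alpha)^{-\alpha}\sim e\alpha$. Since $4e^{\gamma/2-1}>1.96$, the last claim follows. ∎

## 5. Discussion and conclusions

The function $1/\Gamma(1/\alpha)$ is a lower bound for Pickands' constant on all of $(0,2]$, and it is attained only at $\alpha=1$ and $\alpha=2$. On $(1,2)$ the constant is now enclosed by explicit bounds that differ by at most $6.5\%$.

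The representation (7) is exact, so the remaining gap comes only from (5) and Lemma 3. Higher $\beta$-derivatives of (2) should give further constraints on $(Y_1,Y_2)$ and may narrow it. For $\alpha<1$ the integral in (7) diverges at the origin, and we have not obtained a comparable upper bound there. The exact value of $\mathcal H_\alpha$ for $\alpha\notin\{1,2\}$ remains unknown.
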